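\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\defi}[1]{{\bfseries\upshape #1}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Proj}{Proj}
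\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}

\title[Pure tails]{Pure tails: Boij--S\"oderberg decompositions over complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A minimal free resolution over a hypersurface is eventually periodic, and over a complete intersection its Betti numbers are eventually given by polynomials. We determine, up to scalar multiple, the tails of all graded Betti tables over a complete intersection of forms of one degree. Each tail is uniquely a sum, along a chain, of tails of pure resolutions. This solves a problem of Erman and Sam for these rings.

We build the pure resolutions in the manner of tensor complexes, with a periodic complex in place of the Koszul complex. We also prove the conjecture of Berkesch, Erman, Kummini and Sam on the shapes of free resolutions over a hypersurface local ring, and we show that the cone of Betti tables of any graded complete intersection depends only on the number of variables and the degrees of the equations.
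\end{abstract}

\maketitle

\section{Introduction}

Over a polynomial ring, the Betti table of a Cohen--Macaulay module is a positive rational combination of the tables of pure resolutions \cite{BS,ES}. Over a singular ring most resolutions are infinite, and the cone of Betti tables is known only in special cases. Erman and Sam proposed studying the tails first, and they posed the problem of describing the cone of Betti tables of high syzygies over a graded complete intersection \cite[\S3]{ErmanSam}. We solve this problem when the equations have a common degree.

Let $\Bbbk$ be a field, $S=\Bbbk[x_1,\dots,x_n]$, and $R=S/(f_1,\dots,f_c)$, where $f_1,\dots,f_c$ is a regular sequence of forms of degree $d\ge2$. All modules are finitely generated, and they are graded except in the local setting of Theorem~\ref{thm:shapes}. We write $\beta_{i,e}(M)=\dim\Tor_i^R(M,\Bbbk)_e$.

The case $c=1$ is a guide. There, the theory of matrix factorizations \cite{Eis,BH} gives the following picture. In high homological degree, the minimal resolution of $M$ has terms
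\[
F_{2m}=\bigoplus_i R(-a_i-dm),\qquad F_{2m+1}=\bigoplus_i R(-b_i-dm).
\]
After sorting the two lists we have $a_i<b_i<a_i+d$. Conversely, every pair $a<b<a+d$ comes from a pure resolution.

For general $c$, the multiplicities become polynomials. By Gulliksen's finiteness theorem \cite{Gul}, there are $\beta^+_a,\beta^-_b\in\QQ[t]$ of degree less than $c$, almost all zero, such that
\[
\beta_{2m,\,a+dm}(M)=\beta^+_a(a+dm),\qquad \beta_{2m+1,\,b+dm}(M)=\beta^-_b(b+dm)\qquad(m\gg0).
\]
We call the family $(\beta_a^+,\beta_b^-)_{a,b\in\ZZ}$ the \defi{tail} of $M$. Note that each polynomial is evaluated at the internal degree. We order $\QQ[t]$ totally by declaring $p>0$ when the leading coefficient of $p$ is positive. With this order, the hypersurface picture holds in every codimension.

\begin{thm}\label{thm:main}
Let $(\beta_a^+,\beta_b^-)$ be a finitely supported family of polynomials of degree less than $c$. The following are equivalent.
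\begin{enumerate}
\item A positive integer multiple of the family is the tail of an $R$-module.
\item All $\beta_a^+$ and $\beta_b^-$ are nonnegative, and for every $s\in\ZZ$,
\begin{equation}\label{eq:ineq}
\sum_{b\le s+1}\beta_b^-\ \le\ \sum_{a\le s}\beta_a^+\ \le\ \sum_{b\le s+d-1}\beta_b^-.
\end{equation}
\item There are polynomials $p_{a,b}\ge0$, indexed by the pairs $a<b<a+d$, with
\[
\beta_a^+=\sum_b p_{a,b}\qquad\text{and}\qquad \beta_b^-=\sum_a p_{a,b}.
\]
\end{enumerate}
When these hold, exactly one decomposition in \textup{(iii)} has its support $\{(a,b)\mid p_{a,b}\neq0\}$ equal to a chain in the termwise order.

In particular, for every $M$ and all $i\gg0$, the Betti table of the syzygy $\Omega^iM$ is a positive rational combination of the tables of maximal Cohen--Macaulay modules with pure resolutions, whose degree sequences form a chain.
\end{thm}

Erman and Sam leave the meaning of ``sufficiently high syzygy'' open. We take it to mean that Betti tables are compared in all large homological degrees. We do not determine the cone obtained from a fixed threshold, such as the one in \cite{EP}. For equations of unequal degrees the problem remains open, and we prove only Proposition~\ref{prop:indep}.

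\subsection{Constructing the pure resolutions}
The tensor complexes of Berkesch, Erman, Kummini and Sam \cite{tensor}, which extend a construction of Eisenbud and Schreyer \cite[\S5]{ES}, arise by pushing forward a Koszul complex from a product of projective spaces. The complex is first twisted by a \emph{pinching weight}. Each factor then erases a different set of terms, and the survivors splice into a pure resolution.

We apply this idea to a doubly infinite periodic complex over $R$. For $a<b<a+d$, set $\Delta(a,b)=\{a,b\}+d\ZZ$.

\begin{thm}\label{thm:pure}
There is an integer $N>0$, depending only on $f_1,\dots,f_c$, with the following property. Let $Z\subset\Delta(a,b)$ have at most $c-1$ elements, and let $(d_i)_{i\in\ZZ}$ list $\Delta(a,b)\smallsetminus Z$ in increasing order. Then there is an exact complex $F_\bullet$ of graded free $R$-modules with
\[
F_i=R(-d_i)^{N\prod_{z\in Z}|d_i-z|}\qquad(i\in\ZZ).
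\]
Every truncation $F_{\ge i}$ is a pure resolution of a maximal Cohen--Macaulay module.
\end{thm}

The inequalities \eqref{eq:ineq} also come from a product of projective spaces. A module gives a matrix factorization of $\sum f_l\chi_l$ on $\PP^{c-1}\times\PP^{n-1}$. Away from the zeros of this form the factorization is invertible, so it puts two filtrations on one vector bundle. We read off the inequalities from their relative position.

\subsection{Further results}
Theorem~\ref{thm:main} describes the entire cone of Betti tables of the bounded derived category.

\begin{cor}\label{cor:complexes}
Let $\beta=(\beta_{i,e})$ be a table of nonnegative integers that, for each $i$, has only finitely many nonzero entries in homological degrees at most $i$. A positive multiple of $\beta$ is the Betti table of a bounded complex of $R$-modules if and only if $\beta$ is given in large homological degrees by a family satisfying Theorem~\textup{\ref{thm:main}(ii)}.
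\end{cor}

It also determines how far the even and odd total Betti numbers can differ.

\begin{cor}\label{cor:total}
Let $P,Q\in\QQ[m]$ have degree less than $c$. There are an $R$-module $M$ and an integer $k>0$ with $\beta_{2m}(M)=kP(m)$ and $\beta_{2m+1}(M)=kQ(m)$ for $m\gg0$ if and only if
\[
0\ \le\ P\bigl(m+\tfrac1d\bigr)\ \le\ Q(m)\ \le\ P\bigl(m+1-\tfrac1d\bigr)\qquad\text{for } m\gg0.
\]
\end{cor}

\subsubsection*{Hypersurface local rings}
Over a hypersurface we can treat whole Betti sequences, with no grading. Let $\eps_0,\eps_1,\dots$ be the coordinate sequences, and set $\eps_{-1}=0$. For $\theta\in\QQ$, put
\[
\tau_\theta=\theta\,\eps_{n-2}+\sum_{i\ge n-1}\eps_i.
\]
The last sentence of the next theorem is \cite[Conjecture~1.6]{shapes}.

\begin{thm}\label{thm:shapes}
Let $(A,\fm)$ be a regular local ring of dimension $n\ge2$, and let $R=A/(f)$ with $f\in\fm^d\smallsetminus\fm^{d+1}$ and $d\ge2$. A rational sequence is a positive multiple of the Betti sequence of an $R$-module of infinite projective dimension if and only if it has the form
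\begin{equation}\label{eq:shape}
\sum_{i=0}^{n-1}r_i(\eps_{i-1}+\eps_i)+\lambda\tau_\theta
\end{equation}
for rational numbers with $r_0,r_{n-1}\ge0$, $\ r_1,\dots,r_{n-2}>0$, $\ \lambda>0$, and $\frac1d\le\theta\le1-\frac1d$.

The cone of Betti sequences of $R$ has dimension $n+1$, and its closure is spanned by
\[
\eps_0,\quad \eps_0+\eps_1,\quad\dots,\quad \eps_{n-2}+\eps_{n-1},\quad\tau_{1/d},\quad\tau_{1-1/d}.
\]
\end{thm}

\subsubsection*{Equations of arbitrary degrees}
The conditions in Theorem~\ref{thm:main} do not involve the coefficients of the $f_l$. This reflects a general fact about entire Betti tables.

\begin{prop}\label{prop:indep}
Let $R=S/(f_1,\dots,f_c)$ and $R'=S/(g_1,\dots,g_c)$ be graded complete intersections with $\deg f_l=\deg g_l\ge2$ for each $l$; the degrees may vary with $l$. There is an integer $N>0$ such that $N$ times the Betti table of any $R$-module is the Betti table of an $R'$-module. Hence $R$ and $R'$ have the same cone of Betti tables.
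\end{prop}

\subsection{Earlier work}
Cones of infinite Betti tables have been computed for some hypersurfaces of small embedding dimension \cite{BBEG}, for rational normal curves \cite{KS}, and for three points in the plane \cite{GS}. They are also known for the short Gorenstein rings discussed in \cite[\S3]{ErmanSam}, and for maximal Cohen--Macaulay modules over rings of minimal multiplicity \cite{AJK}. Perfect complexes are treated in \cite{EE}.

Over a complete intersection, Eisenbud and Peeva describe the structure of resolutions of high syzygies \cite{EP}. Avramov showed that the polynomials $P$ and $Q$ of Corollary~\ref{cor:total} have the same leading term \cite{Av89}. For quadrics he showed that one polynomial gives all large Betti numbers \cite{Av94}, which is the necessity of the condition when $d=2$. See \cite{ASY} for bounds on the degree of the discrepancy. The paper \cite{shapes} proves one containment in its conjecture, and proves equality when $n=2$.

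We use several known tools. The matrices in Appendix~\ref{app} come from the generalized Clifford algebra construction of \cite{BH,HUB}, and similar pencils define rank varieties in \cite{BEH}. The matrix factorization in \S\ref{sec:filtrations} is the one studied in \cite{AB,BW}. The construction in \S\ref{sec:shapes} uses Serre's general position argument in the spirit of Bruns \cite{Bruns}, and it needs no pushforward.

\subsection{Outline}
We define the periodic complex in \S\ref{sec:periodic} and push it forward in \S\ref{sec:pinch}. The inequalities are established in \S\ref{sec:filtrations}, and \S\ref{sec:decomp} proves Theorem~\ref{thm:main} and its corollaries. Theorem~\ref{thm:shapes} and Proposition~\ref{prop:indep} are proved in \S\ref{sec:shapes} and \S\ref{sec:indep}. An example occupies \S\ref{sec:example}.

\section{Notation and construction of the periodic complex}\label{sec:periodic}

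Fix $a<b<a+d$, and list $\Delta(a,b)$ as
\[
e_{2m}=a+dm,\qquad e_{2m+1}=b+dm\qquad(m\in\ZZ).
\]
Write each $f_l$ as a sum of products of $d$ linear forms. Lemma~\ref{lem:clifford} gives $N\times N$ matrices $A_1,\dots,A_c$ of linear forms over $S$ such that, for commuting scalars $\eta_l$,
\begin{equation}\label{eq:pencil}
(\eta_1A_1+\dots+\eta_cA_c)^d=(\eta_1^df_1+\dots+\eta_c^df_c)\,I.
\end{equation}

Let $0\le r<c$ and $Y=(\PP^1)^r$. The coefficients of the product of the $r$ tautological binary linear forms are sections $\eta_1,\dots,\eta_{r+1}$ of $\cO_Y(1,\dots,1)$ with no common zero. Set $\eta_l=0$ for $l>r+1$, and put $u=\sum_l\eta_lA_l$.

\begin{defn}
The \defi{periodic complex} $\cC_\bullet$ has terms
\[
\cC_i=R(-e_i)^N\otimes_\Bbbk\cO_Y(-e_i,\dots,-e_i)\qquad(i\in\ZZ),
\]
and its differential $\cC_i\to\cC_{i-1}$ is $u^{e_i-e_{i-1}}$.
\end{defn}

This is a complex because $e_{i+1}-e_{i-1}=d$ and $u^d=0$ over $R$.

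\begin{lemma}\label{lem:exact}
The complex $\cC_\bullet$ is exact.
\end{lemma}

\begin{proof}
In each internal degree, $\cC_\bullet$ is a complex of vector bundles of finite rank on $Y$. It therefore suffices to check exactness on the fiber at each point $y\in Y$.

Let $\kappa$ be the residue field at $y$, and let $g=\sum\eta_l(y)^df_l$. This is a nonzero $\kappa$-linear combination of the $f_l$. By \eqref{eq:pencil}, the pair $(u(y)^{b-a},u(y)^{d-b+a})$ is a matrix factorization of $g$. So it defines an exact periodic complex over $(S\otimes\kappa)/(g)$ whose cokernels are maximal Cohen--Macaulay \cite[\S5]{Eis}. The ring $R\otimes\kappa$ is the quotient of this hypersurface by a regular sequence of length $c-1$. That sequence is regular on the cokernels, so the complex stays exact over $R\otimes\kappa$.
\end{proof}

\section{Pure resolutions from pinching weights}\label{sec:pinch}

In \cite[\S5]{tensor}, a weight is pinching when the factors lose their cohomology on disjoint sets of twists, all of which occur in the Koszul complex. A projective line loses its cohomology at a single twist, so the analogue for $\cC_\bullet$ is as follows.

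\begin{defn}
A \defi{pinching weight} for $\cC_\bullet$ is a set $Z=\{z_1,\dots,z_r\}$ of $r$ distinct elements of $\Delta(a,b)$. Its line bundle is $\mathcal L=\cO_Y(z_1-1,\dots,z_r-1)$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Take $r=|Z|$, and put $\mathcal L_i=\mathcal L(-e_i,\dots,-e_i)$. By the K\"unneth formula, $\mathcal L_i$ has no cohomology if $e_i\in Z$. Otherwise its cohomology lies in the single degree
\[
q_i=\#\{z\in Z\mid z<e_i\}
\]
and has dimension $\prod_{z\in Z}|e_i-z|$.

Form the \v Cech double complex of $\cC_\bullet\otimes\mathcal L$ for a finite affine cover of $Y$. Its total complex is exact by Lemma~\ref{lem:exact}. Its $i$th column is $R(-e_i)^N\otimes_\Bbbk\check C^\bullet(\mathcal L_i)$, and $\check C^\bullet(\mathcal L_i)$ deformation retracts over $\Bbbk$ onto its cohomology.

Now apply the homological perturbation lemma. The perturbation series is finite because each homotopy lowers the \v Cech degree. We obtain an exact complex of graded free $R$-modules with one summand
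\[
R(-e_i)^N\otimes_\Bbbk H^{q_i}(Y,\mathcal L_i)
\]
in homological degree $i-q_i$ for each $e_i\notin Z$.

As $e_i$ runs through $\Delta(a,b)\smallsetminus Z$, the number $i-q_i$ increases by exactly one at each step. After reindexing, the complex thus has the stated terms. It is minimal because the degrees of the generators strictly increase. Each cokernel is an infinite syzygy, and hence is maximal Cohen--Macaulay.
\end{proof}

\begin{cor}\label{cor:puretail}
Let $a<b<a+d$, and let $p>0$ have degree less than $c$. There is a module whose tail is a positive integer multiple of the family with $\beta_a^+=\beta_b^-=p$ and all other entries zero. Its high syzygies have pure resolutions.
\end{cor}

\begin{proof}
Index the complex of Theorem~\ref{thm:pure} so that $d_i=e_i$ for $i\gg0$. Then $\coker(F_1\to F_0)$ proves the claim for $p=\prod_{z\in Z}(t-z)$.

For general $p$, let $z_k=a+d(L+k)$ and take the Newton expansion
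\[
p=\sum_{r=0}^{\deg p}\gamma_r\,(t-z_1)\cdots(t-z_r).
\]
The rational number $\gamma_r$ equals $p^{(r)}(\xi)/r!$ for some real $\xi\ge z_1$, so it is positive when $L\gg0$. Clear denominators and take a direct sum.
\end{proof}

\section{Inequalities from two filtrations}\label{sec:filtrations}

\begin{prop}\label{prop:ineq}
The tail of every $R$-module $M$ satisfies \eqref{eq:ineq}.
\end{prop}

We first make some reductions. We may assume that $\Bbbk$ is algebraically closed. Replacing $M$ by $\Omega^{2m}M$ adds $dm$ to all the indices $a$ and $b$ and leaves the polynomials unchanged. So we may assume that $M$ is maximal Cohen--Macaulay. Reducing modulo $n-c$ general linear forms then preserves the Betti table. Thus we assume that $n=c$, so that the $f_l$ have no common zero in $\PP':=\Proj S$.

\subsection{The matrix factorization}
Let $K_\bullet$ be a finite graded $S$-free resolution of $M$. We recall the construction of Shamash and Eisenbud \cite{Sha}, \cite[\S7]{Eis}. There are maps $\sigma_\alpha\colon K_i\to K_{i+2|\alpha|-1}$ of internal degree $d|\alpha|$, for $\alpha\in\mathbb N^c$, with $\sigma_0$ the differential. Put $T=\Bbbk[\chi_1,\dots,\chi_c]$. The operator $\delta=\sum_\alpha\sigma_\alpha^*\chi^\alpha$ on $\Hom_S(K,S)\otimes_\Bbbk T$ satisfies
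\[
\delta^2=W:=f_1\chi_1+\dots+f_c\chi_c,
\]
and its reduction modulo $(x_1,\dots,x_n)$ has cohomology $\Ext_R(M,\Bbbk)$.

Choose homogeneous bases of the $K_i$, and write the underlying module as $S\otimes_\Bbbk V$, with $V$ free over $T$. The dual of a generator of $K_i$ of degree $e$ has bidegree $(i,e)$, and each $\chi_l$ has bidegree $(2,d)$. Then $\delta=\sum_{j\ge0}\delta_j$ with
\[
\delta_j\colon V^{i,e}\to S_j\otimes V^{i+1,e+j},
\]
and the cohomology of $(V,\delta_0)$ in bidegree $(i,e)$ has dimension $\beta_{i,e}(M)$.

Let $\PP=\Proj T$. The free $T$-modules $\bigoplus_mV^{2m,a+dm}$ and $\bigoplus_mV^{2m+1,b+dm}$, graded by $m$, define vector bundles $\mathcal V_a^+$ and $\mathcal V_b^-$ on $\PP$. Only finitely many are nonzero. Let
\[
U=\{W\ne0\}\subset\PP\times\PP',
\]
and let $\pi\colon U\to\PP$ be the projection. It is flat, and its fibers are nonempty open subsets of projective spaces. We use $W$ to trivialize $\cO_U(1,d)$. On $U$, set
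\[
\cD_a^+=\pi^*\mathcal V_a^+\otimes\cO_U(0,a),\qquad \cD_b^-=\pi^*\mathcal V_b^-\otimes\cO_U(0,b).
\]
Then $\delta_j$ maps $\cD_a^+\to\cD^-_{a+j}$ and $\cD_b^-\to\cD^+_{b+j-d}$. Since $\delta^2=W$, we get mutually inverse isomorphisms
\[
\varphi\colon\bigoplus_a\cD_a^+\longrightarrow\bigoplus_b\cD_b^-,\qquad
\psi\colon\bigoplus_b\cD_b^-\longrightarrow\bigoplus_a\cD_a^+.
\]

Let $\cH_a^+$ and $\cH_b^-$ be the cohomology sheaves of $\delta_0$ at $\cD_a^+$ and $\cD_b^-$. By flatness, $\cH_a^+$ is $\cO_U(0,a)$ tensored with the pullback of a sheaf on $\PP$ whose Hilbert polynomial is $m\mapsto\beta_a^+(a+dm)$. The same holds for $\cH_b^-$, with $b$ and $\beta_b^-$.

\subsection{Relative position of the filtrations}
The bundle $\bigoplus_a\cD_a^+$ has two decreasing filtrations,
\[
F^a=\bigoplus_{a'\ge a}\cD^+_{a'},\qquad G^b=\psi\Bigl(\bigoplus_{b'\ge b}\cD_{b'}^-\Bigr),
\]
and $G^{a+d}\subseteq F^a\subseteq G^a$. Define
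\[
\cN_{a,b}=\frac{F^a\cap G^b}{(F^{a+1}\cap G^b)+(F^a\cap G^{b+1})}.
\]

\begin{lemma}\label{lem:filtrations}
The sheaf $\cH_a^+$ has a filtration, decreasing in $b$, with quotients $\cN_{a,b}$ for $a<b<a+d$. The sheaf $\cH_b^-$ has a filtration, decreasing in $a$, with quotients $\cN_{a,b}$ for $b-d<a<b$.
\end{lemma}

\begin{proof}
The filtration $G$ induces a filtration on $F^a/F^{a+1}=\cD_a^+$, with quotients $\cN_{a,b}$. A local section of $F^a$ lies in $G^{a+1}$ exactly when its image under $\varphi$ has no component in $\cD_a^-$. So step $a+1$ of the induced filtration is the kernel of $\delta_0\colon\cD_a^+\to\cD_a^-$. Step $a+d$ is the projection of $G^{a+d}$, which is the image of $\delta_0\colon\cD^-_{a+d}\to\cD_a^+$. This proves the first claim.

Likewise, $F$ induces a filtration on $G^b/G^{b+1}\cong\cD_b^-$ with quotients $\cN_{a,b}$. Its step $b-d+1$ is the kernel of $\delta_0\colon\cD_b^-\to\cD^+_{b-d}$, and its step $b$ is the image of $\delta_0\colon\cD_b^+\to\cD_b^-$. This proves the second claim.
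\end{proof}

\subsection{Hilbert polynomials on $U$}
Let $h$ and $h'$ be the hyperplane classes of $\PP$ and $\PP'$. The divisor $\{W=0\}$ has class $h+dh'$. It is a projective bundle over $\PP'$ (empty if $c=1$), so its Chow ring is generated by $h$ and $h'$. The localization sequence gives
\[
A^*(U)_\QQ=\QQ[h,h']/(h^c,\,h'^c,\,h+dh')=\QQ[h]/(h^c).
\]
For a coherent sheaf $\cN$ on the smooth variety $U$, define
\[
P_\cN(t)=\text{coefficient of $h^{c-1}$ in }\ \ch(\cN)\,e^{th/d}\Bigl(\frac{h}{1-e^{-h}}\Bigr)^{c}.
\]
This is additive in short exact sequences. Since $\ch\cO_U(0,a)=e^{-ah/d}$, the Riemann--Roch theorem on $\PP$ gives
\begin{equation}\label{eq:RR}
P_{\cH_a^+}=\beta_a^+,\qquad P_{\cH_b^-}=\beta_b^-.
\end{equation}

The polynomial $P_\cN$ can be negative; for instance, the effective class $h'$ equals $-h/d$. The next lemma supplies the positivity that we need.

\begin{lemma}\label{lem:positive}
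If $\cN$ is a coherent subsheaf of some $\cH_a^+$ or $\cH_b^-$, then $P_\cN\ge0$.
\end{lemma}

\begin{proof}
Assume that $\cN\neq0$. Up to a line bundle, $\cN$ is a subsheaf of a sheaf pulled back by $\pi$. The map $\pi$ is flat with integral fibers. So every associated point of $\cN$ is the generic point of $\pi^{-1}(X)$ for some subvariety $X\subseteq\PP$ \cite[Theorem~23.2]{Mat}.

Let $k\le c-1$ be the codimension of the support of $\cN$. The Chern character of $\cN$ is the codimension $k$ cycle of $\cN$ plus terms of higher codimension \cite[\S15.2]{Ful}. Each component $\pi^{-1}(X)$ of that cycle has class $(\deg X)h^k$. Hence $\ch(\cN)=\gamma h^k+\cdots$ with $\gamma>0$, and the leading term of $P_\cN$ is
\[
\gamma\,(t/d)^{c-1-k}/(c-1-k)!.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ineq}]
All sums of $P_{\cN_{a,b}}$ below are restricted to $a<b<a+d$. In this range, $b\le s+1$ implies $a\le s$. By Lemma~\ref{lem:filtrations} and \eqref{eq:RR},
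\[
\sum_{a\le s}\beta_a^+-\sum_{b\le s+1}\beta_b^-=\sum_{a\le s}\ \sum_{b\ge s+2}P_{\cN_{a,b}}.
\]
For fixed $a$, the inner sum is the polynomial of a step of the filtration on $\cH_a^+$. It is nonnegative by Lemma~\ref{lem:positive}.

Similarly, $a\le s$ implies $b\le s+d-1$, so
\[
\sum_{b\le s+d-1}\beta_b^--\sum_{a\le s}\beta_a^+=\sum_{b\le s+d-1}\ \sum_{a\ge s+1}P_{\cN_{a,b}}.
\]
Here each inner sum is the polynomial of a subsheaf of $\cH_b^-$, so it too is nonnegative.
\end{proof}

\section{Decomposition of tails}\label{sec:decomp}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:ineq} shows that (i) implies (ii). Corollary~\ref{cor:puretail} and direct sums show that (iii) implies (i); note that $0\le p_{a,b}\le\beta_a^+$ forces $\deg p_{a,b}<c$.

Assume (ii), and put
\[
B_a^+=\sum_{a'\le a}\beta^+_{a'},\qquad B_b^-=\sum_{b'\le b}\beta^-_{b'}.
\]
Taking $s\gg0$ in \eqref{eq:ineq} shows that the two total sums agree. So the intervals
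\[
I_a=[B_{a-1}^+,B_a^+]\qquad\text{and}\qquad J_b=[B_{b-1}^-,B_b^-]
\]
give two subdivisions of one interval in the totally ordered group $\QQ[t]$. Let $p_{a,b}$ be the length of $I_a\cap J_b$, taken to be zero if the intersection is empty. Then $\sum_bp_{a,b}=\beta_a^+$ and $\sum_ap_{a,b}=\beta_b^-$, and the support is a chain. If $p_{a,b}>0$, then \eqref{eq:ineq} gives
\[
B^+_{a-1}<B_b^-\le B^+_{b-1}\qquad\text{and}\qquad B^-_{b-1}<B_a^+\le B^-_{a+d-1}.
\]
The first of these forces $a<b$, and the second forces $b<a+d$. This proves (iii).

For uniqueness, take any decomposition supported on a chain. Lay intervals of lengths $p_{a,b}$ end to end from $0$, in the order of the chain. Those with first index $a$ fill $I_a$, and those with second index $b$ fill $J_b$. So $p_{a,b}$ is the length of $I_a\cap J_b$.

The final assertion follows by applying Corollary~\ref{cor:puretail} to each nonzero $p_{a,b}$ in the chain and passing to high syzygies.
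\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complexes}]
Beyond some even homological degree, the minimal free resolution of a bounded complex is a shifted resolution of a module. An even homological shift preserves condition (ii), so the condition is necessary.

Conversely, Theorem~\ref{thm:main} gives a minimal resolution $F_\bullet$ whose Betti table agrees with $k\beta$ in all homological degrees $i\ge i_0$, for some $k>0$ and $i_0$. Take the direct sum of $F_{\ge i_0}$ with the free modules $R(-e)^{k\beta_{i,e}}$, placed in homological degree $i$, for $i<i_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:total}]
By Theorem~\ref{thm:main}, the pairs that occur are exactly those of the form
\[
P=\sum_{j=1}^{d-1}P_j,\qquad Q(m)=\sum_{j=1}^{d-1}P_j\bigl(m+\tfrac jd\bigr),\qquad P_j\ge0.
\]
Each $P_j$ is eventually nondecreasing, which gives the inequalities. For $d=2$ the converse is immediate.

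Let $d\ge3$, and assume the inequalities. The operator
\[
Dg=g\bigl(m+1-\tfrac1d\bigr)-g\bigl(m+\tfrac1d\bigr)
\]
is surjective on $\QQ[m]$ and kills the constants. On nonconstant polynomials it lowers the degree by one and preserves the sign. Choose $P_{d-1}$ with $DP_{d-1}=Q-P(m+\frac1d)\ge0$, and put $P_1=P-P_{d-1}$. Then $DP_1=P(m+1-\frac1d)-Q\ge0$.

If one of $P_1$ and $P_{d-1}$ is constant, adjust the constant term of $P_{d-1}$ so that it is zero; the other is then $P$. In every case both are nonnegative, and $Q=P_1(m+\frac1d)+P_{d-1}(m+1-\frac1d)$.
\end{proof}

\section{Shapes of resolutions over a hypersurface}\label{sec:shapes}

In this section $A$, $f$ and $R=A/(f)$ are as in Theorem~\ref{thm:shapes}. We say that an $R$-module is a \defi{bundle of rank $r$} if it is free of rank $r$ at every nonmaximal prime. These primes have height at most $n-2$, and they include all minimal primes.

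\begin{lemma}\label{lem:bundles}
There is an integer $N>0$ such that, for $0<j<d$, some maximal Cohen--Macaulay $R$-module $M_j$ is a bundle of rank $jN/d$ and has all Betti numbers equal to $N$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:clifford} to the generic form $\sum_{|\alpha|=d}y_\alpha x^\alpha$ over $\ZZ[x,y]$. We get an $N\times N$ matrix $u$ with entries in the ideal $(x_1,\dots,x_n)$ whose $d$th power is this form. Put $\varphi=u^j$ and $\psi=u^{d-j}$. Differentiating with respect to $y_\alpha$ gives
\[
\varphi'\psi+\varphi\psi'=\psi'\varphi+\psi\varphi'=x^\alpha I.
\]

Specialize the $x_i$ to generators of $\fm$ and the $y_\alpha$ to elements of $A$, so that the form becomes $f$. Then $(\varphi,\psi)$ is a matrix factorization of $f$ with entries in $\fm$. Thus $M_j=\coker\varphi$ is maximal Cohen--Macaulay, with all Betti numbers $N$. By the displayed identity, each $x_i^d$ is null-homotopic on the periodic complex over $R$. So this complex splits at every nonmaximal prime, and $M_j$ is free there.

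It suffices to compute the rank at the minimal primes. Let $g$ be a prime factor of $f$ with multiplicity $k$. Since $(\det u)^d=f^N$, the localization of $M_j$ at $(g)$ has length $jkN/d$. The localization of $R$ has length $k$, so the rank is $jN/d$.
\end{proof}

The next lemma is a form of Serre's general position argument.

\begin{lemma}\label{lem:serre}
Let $L$ be a bundle of rank $r$. For each $k\ge0$ there is a map $L\to R^k$, with image in $\fm R^k$, whose rank on the fiber at each nonmaximal prime $\fp$ is at least $\min(r,k-\hgt\fp)$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Given such a map for $k$, call a nonmaximal prime $\fp$ \emph{critical} if the rank at $\fp$ equals $k-\hgt\fp$ and is less than $r$. A critical prime is a generic point of one of the finitely many closed loci defined by bounding the rank. So there are finitely many critical primes $\fp_1,\dots,\fp_s$. Order them so that $\fp_j\not\subseteq\fp_i$ for $j<i$.

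We need an element of $\fm\Hom(L,R)$ that is independent of the $k$ given functionals on the fiber at every $\fp_i$. Suppose that $\ell$ works at $\fp_1,\dots,\fp_{i-1}$ but not at $\fp_i$. Since $\fm\Hom(L,R)$ spans the dual of the fiber at $\fp_i$, some $\ell'$ works there. Choose $g\in\fp_1\cap\dots\cap\fp_{i-1}$ outside $\fp_i$. Then $\ell+g\ell'$ works at $\fp_1,\dots,\fp_i$. Adjoining the resulting functional gives the map for $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shapes}]
We begin with necessity, which is essentially in \cite{shapes}. Let $\rho(L)=e(L)/d$, where $e$ is the multiplicity in dimension $n-1$. Then
\[
\beta_i(M)=\rho(\Omega^iM)+\rho(\Omega^{i+1}M).
\]
Put $r_i=\rho(\Omega^iM)$ for $i\le n-2$. Write $\Omega^{n-1}M=M'\oplus R^{r_{n-1}}$, where $M'$ is maximal Cohen--Macaulay without free summands. By \cite[\S6]{Eis}, all Betti numbers of $M'$ equal one number $\lambda$.

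The multiplicity of a maximal Cohen--Macaulay module is at least its number of generators. So $e(M')$ and $e(\Omega M')$ are at least $\lambda$, and their sum is $d\lambda$. Hence $\rho(M')=\theta\lambda$ with $\frac1d\le\theta\le1-\frac1d$, and the Betti sequence of $M$ is \eqref{eq:shape}. If $M$ has infinite projective dimension, then $\lambda>0$. In that case $r_1,\dots,r_{n-2}>0$ as well, because a nonzero submodule of a free module has dimension $n-1$.

For sufficiency, rescale \eqref{eq:shape} so that three conditions hold: the $r_i$ are integers; $r_i\ge n-2$ for $1\le i\le n-2$; and some direct sum $M'$ of copies of $M_1$ and $M_{d-1}$ has $\lambda$ generators and rank $\theta\lambda$. Put $L_{n-1}=M'\oplus R^{r_{n-1}}$. This is a bundle of depth $n-1$.

We descend on $i$, from $n-2$ to $0$. Suppose that $L_{i+1}$ is a bundle of depth at least $i+1$. Use Lemma~\ref{lem:serre} to map it into $\fm F_i$, where $F_i$ is free of rank $r_i+\operatorname{rank}L_{i+1}$, and let $L_i$ be the cokernel. The map is injective at the minimal primes. These are the only possible associated primes of $L_{i+1}$, since it is a bundle of positive depth. So the map is injective. If $i\ge1$, it is split injective at every nonmaximal prime, because $r_i\ge n-2$. Then $L_i$ is a bundle of rank $r_i$ and depth at least $i$, and we may continue.

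The minimal resolution of $L_0$ consists of $F_0,\dots,F_{n-2}$, followed by the minimal resolution of $L_{n-1}$. Its ranks are given by \eqref{eq:shape}.

Finally, the first paragraph shows that every Betti sequence lies in the cone spanned by the listed vectors. The construction realizes a dense subset of that cone. The cone has dimension $n+1$, because the $n$ vectors $\eps_{i-1}+\eps_i$ and $\tau_{1/d}$ form a basis of its span.
\end{proof}

\section{Independence of the equations}\label{sec:indep}

\begin{proof}[Proof of Proposition~\ref{prop:indep}]
Extending $\Bbbk$ preserves Betti tables, and restricting scalars along a finite extension multiplies them by its degree. So, after a finite extension and linear changes of coordinates, we may assume that $x_{c+1},\dots,x_n$ is a system of parameters for both rings. Rename the first $c$ variables of $R'$ as $y_1,\dots,y_c$. Then both sets of equations lie in $B=\Bbbk[x_1,\dots,x_n,y_1,\dots,y_c]$.

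By Lemma~\ref{lem:clifford}, there is a square matrix $u_l$ of linear forms over $B$ with $u_l^{\deg f_l}=(f_l-g_l)I$. Let $L_\bullet$ be the tensor product of the $c$ two-term complexes given by the $u_l$. It is linear of length $c$, and each $f_l-g_l$ is null-homotopic on it. Put $H=H_0(L_\bullet)$.

Modulo $x_1,\dots,x_n$, we obtain a linear free complex of length $c$ over $\Bbbk[y_1,\dots,y_c]$. Its homology is killed by the images of the $g_l$, so it has finite length. By the acyclicity lemma, the complex is a resolution. Being linear, it resolves a module concentrated in degree $0$. The graded Nakayama lemma now shows that $H$ is free over $\Bbbk[x_1,\dots,x_n]$, on $N=\dim H_0$ generators of degree $0$; here $H_0$ denotes the degree $0$ part of $H$. By symmetry, the same is true over $\Bbbk[y_1,\dots,y_c,x_{c+1},\dots,x_n]$.

Since $f_l-g_l$ kills $H$, the bimodule
\[
\overline H=H/(f_1,\dots,f_c)H=H/(g_1,\dots,g_c)H
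\]
is free on $N$ generators of degree $0$ over both $R$ and $R'$. In particular, $\fm_R\overline H=\overline H_{>0}=\fm_{R'}\overline H$. So if $F_\bullet$ is the minimal $R$-free resolution of $M$, then $F_\bullet\otimes_R\overline H$ is a minimal $R'$-free resolution of $M\otimes_R\overline H$. Its Betti table is $N$ times that of $M$.
\end{proof}

\section{A detailed example}\label{sec:example}

\begin{example}
Let $R=\mathbb C[x,y]/(x^3,y^3)$, and let $\zeta$ be a primitive cube root of unity. In \eqref{eq:pencil} we may take $N=3$ and
\[
u=\begin{pmatrix}\eta_2y&0&\eta_1x\\ \eta_1x&\zeta\eta_2y&0\\0&\eta_1x&\zeta^2\eta_2y\end{pmatrix}.
\]
The residue field has Poincar\'e series $(1+sw)^2/(1-s^3w^2)^2$, where $w$ records the homological degree. So its tail is
\[
\beta^+_{-1}=\frac{t+1}{3},\qquad\beta_0^+=\frac{t+3}{3},\qquad\beta_1^-=\frac{2t+4}{3}.
\]
Theorem~\ref{thm:main} gives $p_{-1,1}=(t+1)/3$ and $p_{0,1}=(t+3)/3$. These come from pinching $\Delta(-1,1)$ at $-1$ and pinching $\Delta(0,1)$ at $-3$.

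The decomposition already holds for the first syzygy $\fm$. In the following tables, column $i$ and row $j$ hold $\beta_{i,i+j}$, and the top row is $j=1$:
\[
\left(\begin{smallmatrix}2&1&-&-&-&\cdots\\-&2&4&2&-&\cdots\\-&-&-&3&6&\cdots\end{smallmatrix}\right)
=\frac19\left(\begin{smallmatrix}6&9&-&-&-&\cdots\\-&-&15&18&-&\cdots\\-&-&-&-&24&\cdots\end{smallmatrix}\right)
+\frac19\left(\begin{smallmatrix}12&-&-&-&-&\cdots\\-&18&21&-&-&\cdots\\-&-&-&27&30&\cdots\end{smallmatrix}\right).
\]
The two tables on the right are truncations of the complexes in Theorem~\ref{thm:pure}.
\end{example}

\begin{example}
The inequalities constrain more than leading coefficients. Over the same ring, consider
\[
\beta_0^+=t,\qquad\beta_1^-=t+1,\qquad\beta_3^+=t+1,\qquad\beta_4^-=t.
\]
The even and odd sums agree, and the leading terms are those of a sum of two pure tails. Yet no multiple of this family is a tail, because \eqref{eq:ineq} fails at $s=0$.
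\end{example}

\appendix
\section{Generalized Clifford matrices}\label{app}

We recall the construction of \cite{BH,HUB} in the form that we use.

\begin{lemma}\label{lem:clifford}
Let $g_{\nu,k}$, for $1\le\nu\le s$ and $k\in\ZZ/d$, be elements of a commutative ring. There are square matrices $u_1,\dots,u_s$, whose entries are $\ZZ$-linear combinations of the $g_{\nu,k}$, such that for commuting scalars $\eta_\nu$,
\[
\Bigl(\sum_\nu\eta_\nu u_\nu\Bigr)^d=\Bigl(\sum_\nu\eta_\nu^d\prod_kg_{\nu,k}\Bigr)I.
\]
\end{lemma}

\begin{proof}
We may assume that the $g_{\nu,k}$ are indeterminates over $\ZZ$. Adjoin a primitive $d$th root of unity $\zeta$. On a free module with basis $(v_k)_{k\in\ZZ/d}$, define
\[
C_\nu v_k=g_{\nu,k}v_{k+1},\qquad \Theta v_k=\zeta^kv_k.
\]
Then $\Theta C_\nu=\zeta C_\nu\Theta$, $\ \Theta^d=I$, and $C_\nu^d=\prod_kg_{\nu,k}\cdot I$. The matrices
\[
u_\nu=\Theta^{\otimes(\nu-1)}\otimes C_\nu\otimes I^{\otimes(s-\nu)}
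\]
satisfy $u_\nu u_\mu=\zeta u_\mu u_\nu$ for $\mu<\nu$. The intermediate Gaussian binomial coefficients of order $d$ vanish at $\zeta$, so $YX=\zeta XY$ implies $(X+Y)^d=X^d+Y^d$. Applying this repeatedly gives the identity over $\ZZ[\zeta]$. Since $\ZZ[\zeta]$ is free of finite rank over $\ZZ$, restriction of scalars finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJK} H.~Ananthnarayan, O.~Javadekar, and R.~Kumar, \emph{Purity of extremal rays of Betti cones}, arXiv:2607.06394.

\bibitem{Av89} L.~Avramov, \emph{Modules of finite virtual projective dimension}, Invent. Math. \textbf{96} (1989).

\bibitem{Av94} L.~Avramov, \emph{Local rings over which all modules have rational Poincar\'e series}, J. Pure Appl. Algebra \textbf{91} (1994).

\bibitem{AB} L.~Avramov and R.-O.~Buchweitz, \emph{Homological algebra modulo a regular sequence with special attention to codimension two}, J. Algebra \textbf{230} (2000).

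\bibitem{ASY} L.~Avramov, A.~Seceleanu, and Z.~Yang, \emph{Polynomial growth of Betti sequences over local rings}, Collect. Math. (2024).

\bibitem{BH} J.~Backelin and J.~Herzog, \emph{On Ulrich-modules over hypersurface rings}, in Commutative Algebra, MSRI Publ. \textbf{15}, Springer, 1989.

\bibitem{BEH} D.~Benson, K.~Erdmann, and M.~Holloway, \emph{Rank varieties for a class of finite-dimensional local algebras}, J. Pure Appl. Algebra \textbf{211} (2007).

\bibitem{BBEG} C.~Berkesch, J.~Burke, D.~Erman, and C.~Gibbons, \emph{The cone of Betti diagrams over a hypersurface ring of low embedding dimension}, J. Pure Appl. Algebra \textbf{216} (2012).

\bibitem{shapes} C.~Berkesch, D.~Erman, M.~Kummini, and S.~Sam, \emph{Shapes of free resolutions over a local ring}, Math. Ann. \textbf{354} (2012).

\bibitem{tensor} C.~Berkesch Zamaere, D.~Erman, M.~Kummini, and S.~Sam, \emph{Tensor complexes: multilinear free resolutions constructed from higher tensors}, J. Eur. Math. Soc. \textbf{15} (2013).

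\bibitem{BS} M.~Boij and J.~S\"oderberg, \emph{Graded Betti numbers of Cohen--Macaulay modules and the multiplicity conjecture}, J. Lond. Math. Soc. \textbf{78} (2008).

\bibitem{Bruns} W.~Bruns, \emph{``Jede'' endliche freie Aufl\"osung ist freie Aufl\"osung eines von drei Elementen erzeugten Ideals}, J. Algebra \textbf{39} (1976).

\bibitem{BW} J.~Burke and M.~Walker, \emph{Matrix factorizations in higher codimension}, Trans. Amer. Math. Soc. \textbf{367} (2015).

\bibitem{Eis} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980).

\bibitem{EE} D.~Eisenbud and D.~Erman, \emph{Categorified duality in Boij--S\"oderberg theory and invariants of free complexes}, J. Eur. Math. Soc. \textbf{19} (2017).

\bibitem{EP} D.~Eisenbud and I.~Peeva, \emph{Minimal Free Resolutions over Complete Intersections}, Lecture Notes in Math. \textbf{2152}, Springer, 2016.

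\bibitem{ES} D.~Eisenbud and F.-O.~Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009).

\bibitem{ErmanSam} D.~Erman and S.~Sam, \emph{Questions about Boij--S\"oderberg theory}, arXiv:1606.01867.

\bibitem{Ful} W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{GS} I.~Gheorghita and S.~Sam, \emph{The cone of Betti tables over three non-collinear points in the plane}, J. Commut. Algebra \textbf{8} (2016).

\bibitem{Gul} T.~Gulliksen, \emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math. Scand. \textbf{34} (1974).

\bibitem{HUB} J.~Herzog, B.~Ulrich, and J.~Backelin, \emph{Linear maximal Cohen--Macaulay modules over strict complete intersections}, J. Pure Appl. Algebra \textbf{71} (1991).

\bibitem{KS} M.~Kummini and S.~Sam, \emph{The cone of Betti tables over a rational normal curve}, arXiv:1301.7005.

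\bibitem{Mat} H.~Matsumura, \emph{Commutative Ring Theory}, Cambridge Univ. Press, 1986.

\bibitem{Sha} J.~Shamash, \emph{The Poincar\'e series of a local ring}, J. Algebra \textbf{12} (1969).

\end{thebibliography}

\end{document}
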